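# A sharp limit of the quantum Monte Carlo method for fermions on a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless fermions on a chain with uniform hopping $t$, uniform nearest-neighbour interaction $V$ and an external potential. This model has no sign problem. We prove that, for every fixed $V<-2t$, finding its ground-state energy to inverse-polynomial accuracy is StoqMA-complete. Hence no Monte Carlo algorithm, whatever its moves, equilibrates in polynomial time for all potentials unless NP ⊆ BPP. The threshold is sharp, since a theorem of Chen and Liu gives a polynomial algorithm for $|V|\le 2t$. The hardness persists at fixed particle number, on a ring, and for bosons with strong on-site repulsion. Earlier StoqMA-completeness results on a line needed 19 states per site.

## I. Introduction

World-line quantum Monte Carlo (QMC) replaces a quantum chain by a classical model on a checkerboard [1]. Néda and Dezső [2] applied it to spinless particles and reported three limits: incorrect results on a ring, negative weights for bosons, and slow equilibration of repelling fermions near half filling.

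These observations concern one implementation. Local moves conserve the winding number on a ring, and global moves remove this restriction [3]. The exact bosonic weights are entries of the exponential of a matrix with nonnegative off-diagonal entries, so they are never negative. Slow equilibration of one Markov chain says nothing about other chains. We ask whether the model has a limit that survives every choice of algorithm.

Such limits are known for other models. The generic sign problem is NP-hard [4]. For sign-free Hamiltonians the ground-state energy problem is complete for StoqMA, a class that contains NP [5]. This remains true for the transverse-field Ising model and for hard-core bosons on general graphs [6], and for qubits on two-dimensional lattices [7]. On a line, Raza, Eisert and Grilo proved it with 19 states per site [8]. Waite and Bremner list sign-free qubit chains as an open case [7]. Qubit chains with XYZ couplings and local fields were recently shown to be QMA-complete [9], but those instances cannot all be made sign-free unless QMA = StoqMA. On the positive side, path-integral sampling mixes rapidly for a class of chains when the inverse temperature is at most logarithmic in the length [10].

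Here we settle the case of sign-free qubit chains, using the fermion Hamiltonian of [2] itself. The hopping and the interaction are fixed and uniform, and only the external potential depends on the instance.

## II. The method

The Hamiltonian is

$$H=-t\sum_{i=1}^{L-1}(c_i^\dagger c_{i+1}+\text{h.c.})+V\sum_{i=1}^{L-1}n_in_{i+1}+\sum_{i=1}^LW_in_i. \tag{1}$$

The Jordan–Wigner transformation replaces the $c_i$ by hard-core boson operators $b_i$. This gives the XXZ chain in longitudinal fields, and $V<-2t$ is its easy-axis ferromagnetic regime. We set $t=1$ and fix a rational $V$.

A real symmetric matrix is *stoquastic* if it has no positive off-diagonal entry. By the Perron–Frobenius theorem, its ground vector in any connected sector is unique and strictly positive. We write $E_0$ for the lowest eigenvalue, taken over all particle numbers unless stated otherwise.

In the *energy problem* we are given rational $W_i$ of size at most $\mathrm{poly}(L)$ and thresholds with $E_+-E_-\ge1/\mathrm{poly}(L)$. We must decide whether $E_0(H)\le E_-$ or $E_0(H)\ge E_+$, promised that one of these holds.

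**Theorem.**

(a) *For every fixed $V<-2t$ the energy problem is StoqMA-complete. The same holds when the particle number $N$ is prescribed in the input.*

(b) *For $|V|\le2t$ the energy problem is in BPP.*

Part (a) is the new result. Part (b) is an application of [11], included to show that the threshold is exact.

The energy problem for local stoquastic Hamiltonians lies in StoqMA [5]. This covers (1), also at fixed $N$ after adding a large multiple of $(\sum_i n_i-N)^2$. For hardness we start from Theorem 3 of [8]: the problem is StoqMA-hard for $\sum_jh_j$, where $h_j$ is a bounded stoquastic term on sites $j,j+1$ of a line with 19 states per site.

We say that one family of chains *reduces* to another if the following holds. From $H$ of length $n$ with parameters bounded by $\Lambda$, and from $\epsilon>0$, we can compute a chain $H'$ of the second family and numbers $s>0$ and $c$ with

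$$|E_0(H')-c-sE_0(H)|\le s\epsilon .$$

The length of $H'$ must be $O(n)$. Its parameters, $1/s$ and the running time must be polynomial in $n,\Lambda,1/\epsilon$. Reductions compose.

All fixed constants below can be chosen algebraic, so they can be computed to any required precision. Rounding the free parameters is harmless, since it changes $E_0$ by at most the norm of the change.

Our tool is the standard perturbative simulation of one Hamiltonian by another [6,12].

**Lemma 1.** *Let $H_0\ge0$ have kernel projector $P\ne0$, and let its other eigenvalues be at least $\gamma$. Let $H_0^{-1}$ denote its inverse, extended by zero on the kernel. If $Y$ is symmetric and $\|Y\|\le\gamma/4$, then*

$$\big|E_0(H_0+Y)-E_0(PYP-PYH_0^{-1}YP)\big|\le4\|Y\|^3/\gamma^2,$$

*where the second operator acts on the range of $P$.*

*Proof.* Put $E=E_0(H_0+Y)$ and $Q=1-P$. Then $|E|\le\|Y\|$, so $Q(H_0+Y-E)Q\ge\gamma/2$ on the range of $Q$. Taking the Schur complement shows that $E$ is the lowest eigenvalue of

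$$PYP-PYQ\,[Q(H_0+Y-E)Q]^{-1}QYP.$$

By the resolvent identity, this inverse differs from $H_0^{-1}$ by at most $4\|Y\|/\gamma^2$. ∎

For large $\Delta$ the lemma gives

$$E_0(\Delta H_0+Y)\simeq E_0(PYP), \tag{2}$$

$$E_0(\Delta H_0+\sqrt\Delta\,Y_1+Y_2)\simeq E_0(PY_2P-PY_1H_0^{-1}Y_1P)\quad\text{if }PY_1P=0. \tag{3}$$

Both errors are at most $\Delta^{-1/2}$ times a polynomial in $1/\gamma$ and the norms of the perturbations. A polynomially large $\Delta$ therefore suffices.

Section III proves (b). Section IV simplifies the 19-state chain in three steps. Section V realizes the result with attracting fermions and site-dependent couplings, and Section VI makes the couplings uniform.

## III. Determining the energy for $|V|\le2t$

Chen and Liu [11] prove the following. Let $\mu,\nu\ge0$ be weights on the subsets of a finite set, given by evaluation oracles, whose generating polynomials are log-concave on the positive orthant. Suppose we know a set of positive weight for each. Then $\sum_S\mu(S)\nu(S^c)$ has a fully polynomial randomized approximation scheme, whose time is also polynomial in the logarithms of the ratios of the nonzero weights. We adapt their application to the six-vertex model.

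Up to a constant, $H=\sum_jh_j+\sum_iW_i'n_i$, where $h_j$ is the hopping term plus $V(n_j-\frac12)(n_{j+1}-\frac12)+V/4$. For $\tau=\beta/M$ put

$$Z_M=\mathrm{Tr}\Big[\prod_i(1-\tau W_i'n_i)\prod_{j\text{ odd}}(1-\tau h_j)\prod_{j\text{ even}}(1-\tau h_j)\Big]^M .$$

Let $\Lambda$ bound the sum of the norms of all terms. The bracket equals $e^{-\tau(H+R)}$ with $\|R\|=O(\tau\Lambda^2)$. The Dyson series and Hölder's inequality give $Z_M/\mathrm{Tr}\,e^{-\beta H}=1+O(\beta\tau\Lambda^2)$, so a polynomial $M$ suffices.

For each plaquette, let $x_1,x_2$ mark occupied incoming sites and let $y_1,y_2$ mark empty outgoing sites. Its generating polynomial is

$$\omega_1(x_1x_2+y_1y_2)+\omega_2(x_1y_1+x_2y_2)+\omega_3(x_1y_2+x_2y_1),$$

with $\omega_1=1-\tau V/2$, $\omega_2=\tau$ and $\omega_3=1$. The Hessian has the eigenvalue $\omega_1+\omega_2+\omega_3$ and three more of the form $\omega_i-\omega_j-\omega_k$. For $|V|\le2$ and small $\tau$, those three are nonpositive, so the polynomial is log-concave.

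An end site left uncovered by a layer contributes $x+y$. The potentials only rescale variables. Let $\mu$ and $\nu$ be the product weights of the odd and the even layers. Each link between layers is marked by exactly one of its two neighbours, so $Z_M=\sum_S\mu(S)\nu(S^c)$. The empty configuration has positive weight, and the theorem of [11] applies.

Finally, $-\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta H}$ is within $L\ln2/\beta$ of $E_0$. This proves (b).

## IV. Calculation of the effective Hamiltonians

The difficulty on a line is that two parts of the chain (1) communicate through a single bond. We first show that one product of diagonal operators per bond is enough.

A *cell chain* of dimension $D$ is a Hamiltonian

$$\sum_jh_j+\sum_jB_jA_{j+1}. \tag{4}$$

Here $h_j,A_j,B_j$ are $D\times D$ matrices acting on cell $j$. The $h_j$ are stoquastic, and the *ports* $A_j,B_j$ are diagonal. If every $h_j$ is tridiagonal, we call (4) a *path chain*. All cell dimensions are constants.

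### A. One coupling per bond

**Lemma 2.** *The 19-state stoquastic chain reduces to a cell chain.*

*Proof.* Subtract constants so that every entry of each bond term is nonpositive. The term on bond $j$ is then $-\sum_ew_{je}X_e\otimes X_e'$ with $w_{je}\ge0$, where $e=1,\dots,19^4$ enumerates the pairs of matrix units.

Put $p=2\cdot19^4+1$. Give site $j$ two extra registers $l_j,r_j\in\{0,\dots,p-1\}$, and set

$$H_0=\sum_j(r_j-l_{j+1})^2 .$$

Expanding the squares shows that $H_0$ has the form (4). In its kernel each bond carries one common label.

Write $k^e=(k+e)\bmod p$ and $S_e=\sum_k\lvert k^e-k\rvert\cdot|k^e\rangle\langle k|$. Take

$$Y_1=-\tfrac12\sum_{j,e}\sqrt{w_{je}}\,\big(X_e^{(j)}S_e^{(r_j)}+X_e'^{(j+1)}S_e^{(l_{j+1})}+\text{h.c.}\big).$$

This is a sum of stoquastic one-cell terms, and $PY_1P=0$.

One step of $Y_1$ creates a mismatch of energy $(k^e-k)^2$, which cancels the weights in $S_e$ at second order. The shifts $\pm e$ are all distinct modulo $p$, so there are only two ways to return to the kernel. Undoing the same step gives a diagonal one-cell term, which we cancel with $Y_2$. Shifting the partner register by the same amount gives, after summing the two orders,

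$$H_{\rm eff}=-\tfrac12\sum_{j,e}w_{je}\big(X_e^{(j)}X_e'^{(j+1)}\sigma_j^{\,e}+\text{h.c.}\big),$$

where $\sigma_j$ cyclically shifts the common label of bond $j$.

This operator is stoquastic and commutes with all $\sigma_j$. Averaging a nonnegative ground vector over the shifts gives a nonzero invariant ground vector. On invariant vectors $H_{\rm eff}$ acts as the original chain. Now apply (3). ∎

### B. Hopping along a path

**Lemma 3.** *Cell chains of dimension $D\ge2$ reduce to path chains of dimension $2^D$.*

*Proof.* We first build a cell whose hopping graph is a cube.

Take a block of $D$ cells, with states $z^1,\dots,z^D\in\{0,1\}^D$. In cell $i$, arrange the strings on a path so that all those with $i$-th bit 0 come first. Let $G_i$ be the adjacency matrix of the middle edge, and $T_i$ that of all other edges. Fix an injection $\phi$ from strings to integers and put

$$K=\sum_{i=1}^{D-1}\big(\phi(z^i)-\phi(z^{i+1})\big)^2-\kappa\sum_iT_i+u(z^1).$$

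This is a path chain. It conserves the string $\zeta=(z^1_1,\dots,z^D_D)$, and each $\zeta$-sector is connected when $\kappa>0$.

At $\kappa=0$ and $u=0$, sector $\zeta$ has the unique ground state $(\zeta,\dots,\zeta)$, of energy zero. The sector energies are therefore analytic near this point, and their Jacobian with respect to $u$ is the identity there. By the implicit function theorem we can fix a small $\kappa>0$ and a $u$ for which all sector energies vanish. Then $K\ge0$, and its kernel is spanned by vectors $\psi_\zeta$, each strictly positive in its own sector.

In $\psi_\zeta$ the distributions of $z^1$ and of $z^D$ are close to the point mass at $\zeta$. Each of the two matrices formed by these distributions is thus invertible. Hence every diagonal matrix on the kernel is the projection of a function of $z^1$, and also of a function of $z^D$.

The projection $\Gamma_i$ of $G_i$ has positive entries between strings that differ only in bit $i$, and zeros elsewhere. By (2), path chains therefore simulate cell chains with arbitrary ports and with

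$$h_j=(\text{any diagonal matrix})-\sum_iy_{ji}\Gamma_i,\qquad y_{ji}\ge0 .$$

It remains to obtain an arbitrary cell from a cube. Let its off-diagonal entries be $-t_{ss'}$. After a small change we may assume that every $t_{ss'}$ is at least inverse-polynomial.

Encode state $s$ as the unit vector $e_s$. Let $H_0$ be diagonal, with energy 0 on the $e_s$, energy $\Omega$ on the zero string, $\Omega_{ss'}$ on $e_s+e_{s'}$, and 1 elsewhere. With $Y_1=-\sum_i\Gamma_i$, the second-order entry between $s$ and $s'$ is

$$-\big(C_{ss'}/\Omega_{ss'}+C'_{ss'}/\Omega\big),$$

where $C_{ss'}$ and $C'_{ss'}$ are fixed positive constants. Choose $\Omega$ so that the second term is at most $t_{ss'}/2$ for all pairs, and then solve for $\Omega_{ss'}$. No second-order term involves two different cells. The diagonal entries and the port couplings are supplied by $Y_2$, and (3) applies. ∎

### C. Cells with fixed ports

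Call a list of points $(g_a,f_a)$, $a=0,\dots,k$, *balanced* if, for $1\le a\le k-3$, the origin is interior to the triangle with vertices numbered $a,a+1,a+2$. A *wall chain* is a path chain of dimension $k+1$ with couplings $v\,f^{(j)}g^{(j+1)}$. Here $v\ge0$, and $f,g$ are the diagonal matrices given by a fixed balanced list.

**Lemma 4.** *For any balanced list with $k=3D+1$, path chains of dimension $D$ reduce to wall chains.*

*Proof.* Group the states into triples $\{3s-2,3s-1,3s\}$, $s=1,\dots,D$. There is a $\delta>0$ such that every point of $[-\delta,\delta]^2$ is a convex combination of each triple, with all weights at least $\delta$.

Consider a target cell whose ports have entries $A_s,B_s$ bounded by $\Lambda$. Choose weights $p_a$ on triple $s$ with

$$\sum_a p_a(g_a,f_a)=(\delta/\Lambda)(A_s,B_s).$$

For each edge inside a triple, put $\xi_a=\sqrt{p_{a+1}}\,|a\rangle-\sqrt{p_a}\,|a+1\rangle$. Take

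$$H_0=|0\rangle\langle0|+|k\rangle\langle k|+\sum_a|\xi_a\rangle\langle\xi_a| .$$

This matrix is stoquastic and tridiagonal, with a gap bounded below by a constant. Its kernel has one vector $\sum_a\sqrt{p_a}\,|a\rangle$ for each triple.

The edges between triples project to path hoppings, with factors at least $\delta$. Potentials that are constant on triples give any diagonal matrix. The choice $v=(\Lambda/\delta)^2$ gives the required couplings. Apply (2). ∎

## V. Frustration for attracting fermions

An *attractive chain* is a Hamiltonian of the form (1) with site-dependent hoppings $t_i\ge0$ and interactions $V_i\le0$.

**Lemma 5.** *For every $k\ge4$ there is a balanced list whose wall chains reduce to attractive chains. The energy estimate holds both for free particle number and at half filling.*

The mechanism is that, under attraction, adding a particle to a short chain can lower the density at one end. This makes the ports of a domain wall alternate in sign with its position. We write $x_i=n_i-\frac12$. The particle–hole map sends $x_i\to-x_i$ and preserves the hopping.

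### A. Three and six sites

Let sites 1, 2, 3 form a trimer with unit hoppings and no interaction. Its ground states have one or two particles, which we label $\sigma=-1$ and $\sigma=+1$. The one-particle vector is $(1,\sqrt2,1)/2$, so

$$\langle x_1\rangle=\langle x_3\rangle=\sigma/4 .$$

Let sites 4, 5, 6 form a second trimer, with unit hoppings and the interaction $-\frac83x_5x_6$. Its one-particle matrix has diagonal $(-\frac23,\frac23,\frac23)$ and ground vector $(3,2,1)/\sqrt{14}$, of energy $-\frac43$. The empty state has energy $-\frac23$. By particle–hole symmetry the ground states again have one or two particles, labelled $\sigma'=-1$ and $\sigma'=+1$. Now

$$\langle x_4\rangle=-\sigma'/7,\qquad\langle x_6\rangle=3\sigma'/7 .$$

For a chain in a fixed sector, let $E(p,q)$ be the ground energy with potentials $p$ and $q$ added on its two end sites. Call $\partial_p\partial_qE(0,0)$ its *response*.

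Both trimers have positive response. To see this, take one particle and diagonal entries $d_1,d_2,d_3$. The ground vector satisfies

$$\psi_1/\psi_2=(d_1+p-E)^{-1},\qquad\psi_3/\psi_2=(d_3-E)^{-1}.$$

Since $0<\partial_pE<1$, the first ratio has negative derivative in $p$ and the second has positive derivative. Hence so does the normalized weight $\psi_3^2=\partial_qE$. Particle–hole symmetry gives the same response for two particles.

Join the trimers by $-\kappa x_3x_4$, with no hopping between them, and call the result a *unit*. The four lowest energies shift by $\kappa\sigma\sigma'/28+O(\kappa^2)$. Fix a small $\kappa>0$. The unit then has exactly two ground states, degenerate by symmetry, with labels $s=\sigma=-\sigma'=\pm1$. Each has three particles, and

$$\langle x_1\rangle=\alpha s,\qquad\langle x_6\rangle=-\alpha's,\qquad\alpha,\alpha'>0 .$$

By the Hellmann–Feynman formula, the response $\chi$ of the unit is $-\kappa$ times the product of the two trimer responses, up to $O(\kappa^2)$. Thus $\chi<0$, and it is the same for both values of $s$.

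### B. One domain wall

Join $k$ units into a block by the couplings $\eta\,x_6^{(j)}x_1^{(j+1)}$, with $\eta>0$ small. All trimer particle numbers are conserved. Up to a constant, the sector with labels $s_1,\dots,s_k$ has ground energy

$$\mathcal E(s)=-\eta\alpha\alpha'\sum_js_js_{j+1}+O(\eta^2).$$

All other states lie higher by an amount independent of $\eta$.

For $a=0,\dots,k$, let $s^a$ consist of $a$ plus signs followed by $k-a$ minus signs. Let $Z_j$ be the particle number of the first trimer of unit $j$ minus that of the second. It is conserved and equals $s_j$ in these sectors. Add the potential $\sum_j\mu_jZ_j$ with

$$\mu_j=-\tfrac12\big(\mathcal E(s^j)-\mathcal E(s^{j-1})\big).$$

This makes the $k+1$ sectors $s^a$ exactly degenerate, without changing any sector's ground vector.

Up to $O(\eta^2)$, we have $\mu_1=-\eta\alpha\alpha'$, $\mu_k=\eta\alpha\alpha'$ and $\mu_j=0$ otherwise. The energy is thus that of a ferromagnetic Ising chain with fixed boundary spins $s_0=+1$ and $s_{k+1}=-1$. The $s^a$ have one broken bond, and all other label sequences have at least three. For small $\eta$, therefore, the ground space of the block over all particle numbers is spanned by the positive ground vectors $\psi_a$ of the sectors $s^a$.

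Define

$$g_a=\langle x_1^{(1)}\rangle_{\psi_a}-\langle x_1^{(1)}\rangle_{\psi_k},\qquad f_a=\langle x_6^{(k)}\rangle_{\psi_a}-\langle x_6^{(k)}\rangle_{\psi_0}.$$

To evaluate these, give the link after unit $j$ its own strength $\eta_j$. The difference $f_a-f_{a-1}$ is analytic in these strengths near zero. It vanishes when one of $\eta_a,\dots,\eta_{k-1}$ is zero, because the units beyond that link are then decoupled and lie in the same sector in both states. It therefore equals $\eta_a\cdots\eta_{k-1}$ times an analytic function.

We find the value of this function at the origin by differentiating. At $\eta_j=0$, the derivative of the energy with respect to $\eta_j$ is the product of the two adjacent expectations of $x$. Differentiating in $\eta_a$ thus gives the change $-2\alpha'$ of $\langle x_6^{(a)}\rangle$, multiplied by the response of units $a+1,\dots,k$. Each further derivative splits one factor $\chi$ off this response. The same argument applies at the left end. Hence

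$$f_a-f_{a-1}=-2\alpha'(\eta\chi)^{k-a}(1+O(\eta)),\qquad g_a-g_{a-1}=2\alpha(\eta\chi)^{a-1}(1+O(\eta)).$$

Put $r=-\eta\chi>0$. Summing these differences gives, for $1\le a\le k-1$,

$$g_a=-2\alpha(-r)^a(1+O(\eta)),\qquad f_a=-2\alpha'(-r)^{k-a}(1+O(\eta)). \tag{5}$$

Take three consecutive points and divide each coordinate by its value at the middle point. Up to relative errors $O(\eta)$, the points become

$$(-r^{-1},-r),\qquad(1,1),\qquad(-r,-r^{-1}).$$

The outer two are linearly independent, and $(-1,-1)$ is a combination of them with positive coefficients $r(1+O(\eta))$. The origin is therefore interior to the triangle. We fix $\eta$ small enough that the list is balanced.

### C. The attractive chain

Use one block for each cell, and let $H_0$ be the sum of the block Hamiltonians, shifted to have ground energy zero. Three kinds of perturbation are available.

- Hopping between sites 3 and 4 of unit $a$ projects to a positive entry between $\psi_{a-1}$ and $\psi_a$, and to nothing else.
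- The $Z_j$ and the identity project onto a basis of the diagonal matrices.
- An interaction between the end sites of neighbouring blocks, together with potentials on those sites, projects to $v\,f\otimes g$.

Equation (2) then gives any wall chain.

The interactions inside units are attractive or zero. Those between units may be repulsive, but no hopping crosses these bonds. Applying the particle–hole map to one unit preserves its internal hoppings and interactions and reverses the interactions on its two outer bonds. Proceeding from left to right, we can make every interaction nonpositive.

The kernel of $H_0$ has three particles per unit, before and after these maps. So (2) also applies within the half-filled sector. This proves Lemma 5. ∎

## VI. Problem with uniform couplings

We now return to (1), with $U=-V>2$ fixed. Constants in this section depend only on $U$.

**Lemma 6.** *Attractive chains reduce to (1). If the attractive chain has $m$ sites, its sector with $N$ particles corresponds to the sector of (1) with $2m+N$ particles.*

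A high potential on one site creates a weak link. On such a link, hopping appears at first order and interaction only at second order. To control their ratio, we construct effective sites on which adding a particle has a very small amplitude.

### A. Barriers

Place $m$ pieces in a row, separated by single barrier sites. Piece $j$ has a Hamiltonian $K_j\ge0$ of the form (1) plus a constant. Let $H_0=\sum_jK_j$ have kernel projector $P$, gap at least $\gamma$ and norm at most $\Theta$, where $\gamma\le1\le\Theta$.

Give barrier $j$ the potential $1/\theta_j$, with $0<\theta_j\le\theta$. Give its two neighbours $i,i'$ the extra potential $\theta_j$. We also allow a potential $Y$ on the pieces with $\|Y\|\le\Theta\theta^2$. Write

$$X_j=b_i+b_{i'},\qquad T_j=b_i^\dagger b_{i'}+\text{h.c.}$$

We claim that the ground energy is that of

$$P\Big[Y-\sum_j\theta_jT_j+\sum_j\theta_j^2\big(X_j^\dagger H_0X_j-2Un_in_{i'}\big)-\sum_{j,l}\theta_j\theta_lT_jH_0^{-1}T_l\Big]P, \tag{6}$$

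with an error at most

$$\mathrm{poly}(m)\,\theta^3(\Theta+1/\gamma)^2, \tag{7}$$

provided $\mathrm{poly}(m)\,\theta(\Theta+1/\gamma)$ is small. This holds in the whole space and in every particle-number sector that meets the kernel.

To prove it, take the Schur complement at the ground energy $E$ with respect to the space where all barriers are empty. On the complementary space, $H-E$ is the barrier potential, which is at least $1/\theta$, plus an operator of norm $O(\Theta+m)$. Expand the inverse to two terms. The complement becomes

$$H_0+Y+\sum_j\theta_j\big(n_i+n_{i'}-X_j^\dagger X_j\big)+\sum_j\theta_j^2X_j^\dagger\big(H_0-U(n_i+n_{i'})\big)X_j,$$

up to $\mathrm{poly}(m)\,\theta^3\Theta^2$. Here we used $|E|\le\mathrm{poly}(m)\,\theta$. The upper bound on $E$ follows from a trial vector in the kernel, and the lower bound from the leading term of the expansion.

Now

$$X_j^\dagger X_j=n_i+n_{i'}+T_j,\qquad X_j^\dagger(n_i+n_{i'})X_j=2n_in_{i'} .$$

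Lemma 1 then gives (6) and (7).

The operator $PX_j^\dagger H_0X_jP$ is a sum of two one-piece terms. Its cross terms vanish because $PK_l=0$ for every $l$.

### B. An island with small edge amplitudes

On a segment of two or three sites, take

$$F=\sum_i\Big[-(b_i^\dagger b_{i+1}+\text{h.c.})+\big(\tfrac U2+\lambda\big)n_i(1-n_{i+1})+\big(\tfrac U2-\lambda\big)(1-n_i)n_{i+1}\Big].$$

This has the form (1). Put $\lambda_c=\sqrt{U^2/4-1}$. For $0\le\lambda<\lambda_c$, each bond term is nonnegative and annihilates exactly the span of $|00\rangle$ and $|11\rangle$. So $F\ge0$, and its kernel is spanned by the empty and the full segment. This is where $U>2$ is needed.

At $\lambda=\lambda_c$ the chain has the kink boundary fields of [13]. With $q=U/2+\lambda_c$, the one-particle vector $(q^i)_i$ and the one-hole vector $(q^{-i})_i$ then also have zero energy.

Join two segments by a barrier, and let $\nu,\nu'\in\{0,1\}$ be their fillings in the kernel. Put

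$$S_{\nu\nu'}=\langle\nu\nu'|TH_0^{-1}T|\nu\nu'\rangle .$$

We have $S_{00}=S_{11}=0$, so the coefficient of $\theta^2\nu\nu'$ in the diagonal of (6) is

$$S_{10}+S_{01}-2U .$$

As $\lambda\uparrow\lambda_c$, the vector $T|10\rangle$ keeps a positive overlap with a state whose energy tends to zero. Hence $S_{10}\to\infty$. Fix a rational $\lambda<\lambda_c$ for which the coefficient is positive in both orders: call it $J$ for lengths $(3,2)$ and $J'$ for lengths $(2,3)$.

An *island* consists of a three-site segment, a barrier with $\theta=w$, and a two-site segment. Its four low states have different particle numbers, namely 0, 2, 3 and 5. By (6), potentials of order $w^2$ on the segments can bring their energies to

$$Jw^2\big(\nu\nu'-\tfrac12\nu-\tfrac12\nu'\big)+O(w^3),$$

up to a common constant. Add a chemical potential of order $w^3$ and a constant so that the ground energies with two and three particles are exactly zero. Call the resulting Hamiltonian $K(w)$.

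As $w\to0$, each eigenvalue of $K(w)$ either diverges to $+\infty$ or converges to an eigenvalue of the two separate segments. The corresponding spectral projections converge. For small $w$ we therefore have:

- $K(w)\ge0$ and $\|K(w)\|=O(1/w)$.
- The kernel is spanned by positive vectors $\psi_2\to|000,0,11\rangle$ and $\psi_3\to|111,0,00\rangle$.
- There are two eigenvalues $Jw^2/2+O(w^3)$, with 0 and 5 particles. All remaining eigenvalues exceed a positive constant.

Let $\psi$ be $\psi_2$ or $\psi_3$. For a configuration $x$, let $d(x)$ count the particles outside the segment that is full in the limit. We claim that

$$c\,w^{d(x)}\le\psi(x)\le C\,w^{d(x)} \tag{8}$$

for constants $c,C>0$.

The eigenvalue equation reads $K_{xx}\psi(x)=\sum_{y\sim x}\psi(y)$, where $y$ runs over configurations one hop away. The entry $K_{xx}$ is of order $1/w$ when the barrier is occupied, and is bounded otherwise. The lower bound follows along a path from the limiting configuration that enters the barrier $d(x)$ times.

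For the upper bound, let $M_d=\max_{d(x)\ge d}\psi(x)$, and take $d(x)\ge d\ge1$. If the barrier is occupied in $x$, the equation gives $\psi(x)\le CwM_{d-1}$. If it is empty, collect the equations for all configurations with the same two segment particle numbers. Their matrix has a bounded inverse, since the limiting matrix has no kernel there. Their source terms come from configurations $y$ with an occupied barrier and $d(y)\ge d(x)$. Hence $M_d\le C'wM_{d-1}$, which proves (8).

The amplitudes for adding a particle at the two ends are

$$\ell(w)=\langle\psi_3|b_{\rm first}^\dagger|\psi_2\rangle,\qquad\rho(w)=\langle\psi_3|b_{\rm last}^\dagger|\psi_2\rangle .$$

Both are sums of positive terms. By (8), a term of $\ell$ has order $w^2$ if the barrier is empty and $w^3$ otherwise. The corresponding orders for $\rho$ are $w^3$ and $w^4$.

These amplitudes are semialgebraic functions of $w$, so they have Puiseux expansions [14]. For some constants $\ell_0,\rho_0>0$ and $0<a\le1$,

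$$\ell(w)=\ell_0w^2(1+O(w^a)),\qquad\rho(w)=\rho_0w^3(1+O(w^a)). \tag{9}$$

### C. A chain of islands

Let the target attractive chain have $m$ sites with occupations $z_j$, hoppings $t_j$ and interactions $-U_j$. After a small change and a polynomial increase of $\Lambda\ge2$, we may assume that $t_j,U_j\in[1/\Lambda,\Lambda]$.

Represent site $j$ by an island $K(w_j)$, with $z_j=0$ for $\psi_2$ and $z_j=1$ for $\psi_3$. Separate the islands by barriers $\theta_j$. For a small $w$, choose

$$\theta_j=w^5\sqrt{U_j/J'},\qquad w_m=w,\qquad\rho_0\ell_0\,w_j^3w_{j+1}^2=w^5t_j\sqrt{J'/U_j}. \tag{10}$$

Solve the last relation from right to left. It gives

$$|\ln(w_j/w)|\le\tfrac23|\ln(w_{j+1}/w)|+O(\ln\Lambda),$$

so every $w_j$ lies within a factor $\mathrm{poly}(\Lambda)$ of $w$.

Write $O^*$ for bounds that omit factors polynomial in $m$ and $\Lambda$. Then $\theta=O^*(w^5)$, $\Theta=O^*(w^{-1})$ and $1/\gamma=O^*(w^{-2})$. The error (7) is $O^*(w^{11})$. We evaluate the terms of (6) in turn.

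*Hopping.* The first-order term gives the hopping $\theta_j\rho(w_j)\ell(w_{j+1})$. By (9) and (10), this equals $w^{10}(t_j+O^*(w^a))$.

*Different links.* For $l>j$, the kernel projector of island $j$ commutes with $T_l$ and with $H_0^{-1}$. Hence

$$\|PT_jH_0^{-1}T_lP\|\le2\rho(w_j)/\gamma=O^*(w).$$

These terms and their adjoints contribute $O^*(w^{11})$.

*The same link.* Two applications of $T_j$ transfer either zero or two particles. Only zero transfer returns to the kernel, so the result is diagonal in $z_j,z_{j+1}$.

The intermediate islands have between one and four particles. In these sectors the nonzero spectrum of $K(w)$ stays away from zero. The inverse in (6) therefore converges to the inverse for separate segments. The convergence has a power rate, because the quantities are semialgebraic in $w_j,w_{j+1}$ [14]. We decrease $a$ if necessary to cover this rate.

The two segments facing barrier $j$ have lengths $(2,3)$ and fillings $1-z_j$ and $z_{j+1}$. Including the direct term $-2Un_in_{i'}$, the coefficient of $z_jz_{j+1}$ is thus

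$$-\theta_j^2\big(J'+O^*(w^a)\big)=-w^{10}\big(U_j+O^*(w^a)\big).$$

*One-island terms.* Everything else is a constant or is linear in the $z_j$, and can be computed from matrices of fixed size. The particle number of island $j$ acts on the kernel as $2+z_j$. We can therefore choose $Y$ as a chemical potential on each island that cancels the linear terms and adds $w^{10}$ times the target potential. Its norm is $O^*(\theta^2/w)$, which is allowed in (6).

Altogether, for a computable constant $c$,

$$E_0(H)=c+w^{10}\big(E_0(H_{\rm target})+O^*(w^a)\big).$$

The same estimate holds between corresponding particle-number sectors. An inverse-polynomial $w$ makes the error as small as required. The chain has $7m-1$ sites, uniform couplings, and potentials of size $O^*(w^{-5})$. This proves Lemma 6. ∎

Composing Lemmas 2–6 reduces the StoqMA-hard problem of [8] to the energy problem for (1). This holds for free particle number and for $N=5m/2$. Part (a) of the theorem follows.

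## VII. Consequences for rings, bosons and world-line sampling

*Rings.* Close the chain with one additional site of large potential $\Delta$. By (2) the ground energy approaches that of the open chain, whatever the fermionic sign on the closing bond. The problem on a ring is therefore StoqMA-hard.

*Bosons.* Take $N$ bosons with the same hopping, interaction and potentials, and add the on-site repulsion $V_0\sum_in_i(n_i-1)$ of [2]. Equation (2), with $\Delta=V_0$, gives the hard-core chain. The problem is StoqMA-hard when $V_0$ may be polynomially large.

*Sampling.* The checkerboard weights of the open chain are nonnegative. Nevertheless, they cannot in general be sampled efficiently.

**Corollary.** *Fix $V<-2t$. Suppose that a randomized algorithm samples the checkerboard distribution of (1), at inverse temperature $\beta$ and Trotter number $M$, within total variation distance $\delta$. Suppose that its time is polynomial in $L$, $\max_i|W_i|$, $\beta$, $M$ and $1/\delta$. Then every StoqMA problem has a randomized polynomial-time algorithm. In particular NP ⊆ BPP.*

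*Proof.* Split $H=H_a+H_b$ into odd and even bonds, and let $\Lambda$ bound the sum of the bond norms. For $\tau=\beta/M$ with $\tau\Lambda$ small,

$$e^{-\tau H_a/2}e^{-\tau H_b}e^{-\tau H_a/2}=e^{-\tau H(\tau)},$$

where $H(\tau)$ is symmetric and $\|H(\tau)-H\|+\tau\|H'(\tau)\|=O(\tau\Lambda^2)$. The checkerboard partition function is $Z=\mathrm{Tr}\,e^{-\beta H(\tau)}$. Since the entropy is at most $L\ln2$,

$$-\partial_\beta\ln Z=E_0(H)+O(L/\beta)+O(\tau\Lambda^2).$$

The left side is the mean of the usual energy estimator, which is minus the $\beta$-derivative of the logarithm of a configuration's weight. Each of the $O(LM)$ plaquettes contributes $O(1/\beta+\Lambda/M)$ to it, so the estimator is polynomially bounded.

Choose $\beta$, then $M$, then $1/\delta$ polynomially large. Polynomially many samples determine $E_0$ to the accuracy required in part (a). ∎

## VIII. Conclusions

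For the chain of spinless particles considered in [2], we have established the following.

- For $V<-2t$ the ground-state energy problem is StoqMA-complete, although the model is one-dimensional, has two states per site and uniform couplings, and has no sign problem.
- Unless NP ⊆ BPP, no choice of Monte Carlo moves gives polynomial equilibration for all external potentials in this regime. The energy problem is also hard on a ring and for bosons with strong on-site repulsion.
- For $|V|\le2t$ the energy can be found in randomized polynomial time. On the attractive side, the boundary is therefore exactly the isotropic point $V=-2t$.

The hardness is a worst-case statement. It uses designed potentials of polynomial size, and the constants in the reduction are very large. It does not apply to typical potentials, and it leaves the repulsive regime $V>2t$ undecided.
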